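\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ag}{\mathrm{Ag}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Ac}{\mathrm{Ac}}
\newcommand{\Post}{\mathrm{Post}}
\newcommand{\Next}{\mathrm{Next}}
\newcommand{\Win}{\mathcal{W}}
\newcommand{\win}{\mathit{win}}
\newcommand{\ok}{\mathit{ok}}
\newcommand{\oX}{\overline{X}}
\newcommand{\ltlF}{\mathbf{F}\,}
\newcommand{\ltlX}{\mathbf{X}\,}
\newcommand{\twoexp}{\textsc{2ExpTime}}
\newcommand{\ecore}{\textsc{E-Core}}
\newcommand{\acore}{\textsc{A-Core}}
\newcommand{\nonempt}{\textsc{Non-Emptiness}}
\newcommand{\atl}{ATL$^*$}

\title{Credible Threats in Cooperative Concurrent Games}
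\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{strong core} of a concurrent game consists of the strategy profiles from which no coalition can profitably deviate, when the other players may answer only with threats that leave them no worse off. For LTL goals, Gutierrez, Kowara, Kraus, Steeples and Wooldridge showed that checking a property on some or all members of the strong core is in \textsc{3ExpTime}. We prove that both problems are \twoexp-complete, and solve them in time polynomial in the size of the game structure. We also prove that non-emptiness of the strong core is \twoexp-complete for four or more players. Membership in \twoexp\ holds much more generally. Players may have arbitrary preferences over a list of LTL formulae, and threats may be required to withstand counter-threats to any finite depth, given in binary, or to infinite depth. Finally, we confirm two conjectures of the same authors: already with two players, the strong core is neither invariant under bisimilarity nor definable in \atl.

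\medskip\noindent
\emph{Keywords:} Concurrent games; Strong core; Rational verification; Temporal logic; Computational complexity
\end{abstract}

\section{Introduction}

When software agents act for different owners, a designer cannot count on them to follow a prescribed protocol. It is safer to assume only that each pursues its own goal. \emph{Rational verification}~\cite{GHW17} starts from this assumption. The system is modelled as a concurrent game~\cite{AHK02}, each player has a goal in Linear Temporal Logic (LTL), and one asks which properties hold in the stable outcomes.

If players can sign binding agreements, stability must be tested against coalitions, and the worth of a deviation depends on how the other players react. Gutierrez, Kowara, Kraus, Steeples and Wooldridge~\cite{GKKSW23} study two models of this reaction. In the \emph{core}, the others may do anything at all. In the \emph{strong core}, their threats must be credible: carrying out a threat must not cost them goals that they originally achieved. The problems \ecore\ and \acore\ ask whether a given LTL formula holds in some, respectively every, stable profile.

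For the core, these problems are \twoexp-complete, through a characterisation in the logic \atl~\cite{GKKSW23}. For the strong core, the same paper uses a formula of Strategy Logic~\cite{MMPV14} with two quantifier alternations, and obtains membership in \textsc{3ExpTime}. This bound goes back to~\cite{GKW19} and, to our knowledge, has not been improved. The authors also show that the strong core can be empty with four players but not with fewer. They conjecture that it is not invariant under bisimilarity and has no characterisation in \atl.

We close the complexity gap, determine the complexity of non-emptiness, and prove both conjectures. For the strong core the picture is now as follows, where entries without a citation are new.
\begin{center}
\begin{tabular}{llll}
\toprule
Players & \ecore, \acore & \nonempt & Invariant; definable\\
\midrule
$1$ & \textsc{PSpace}-complete \cite{GKKSW23} & always true \cite{GKKSW23} & yes; yes \cite{GKKSW23}\\
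$2,3$ & \twoexp-complete & always true \cite{GKKSW23} & no; no\\
$\geq4$ & \twoexp-complete & \twoexp-complete & no; no\\
\bottomrule
\end{tabular}
\end{center}
Our algorithm is doubly exponential only in the formulae. It is polynomial in the game structure, with a degree that does not depend on the formulae or on the number of players.

The strong core stops the argument after two steps: a coalition objects, and the others answer. One may ask that the answer should itself survive a reply, and so on. This gives a \emph{$k$-core} for each depth $k$, the strong core being the case $k=2$. Written in Strategy Logic, each further step costs an alternation, and hence an exponential in the generic algorithm. Our main theorem shows that this cost can be avoided entirely. Verification stays in \twoexp\ for $k$ given in binary, and even for $k=\infty$, where credibility is defined by a fixed point on sets of strategies. Preferences need not be dichotomous.

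The proof rests on one structural fact. Once the goals are turned into parity conditions, a strategy is acceptable at depth $k$ exactly when its continuations after one round are acceptable at certain depths, which can be computed. So the whole quantifier prefix can be replaced by one deterministic counter per coalition.

\paragraph{Structure of the paper}
\begin{itemize}
\item Section~\ref{sec:prelim} recalls the model and the results that we use.
\item Section~\ref{sec:kcore} defines the $k$-core and states the main theorem, and Section~\ref{sec:char} proves it. The additional arguments for $k=\infty$ are in the appendix.
\item Section~\ref{sec:lower} gives the lower bounds, and Section~\ref{sec:bisim} proves the two conjectures.
\item Section~\ref{sec:disc} discusses related work and the origins of our techniques.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Games}
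A \textbf{concurrent game structure} $M$ has players $\Ag=\{1,\dots,n\}$, a finite set $\St$ of states labelled with sets of propositions, and an initial state $s^0$. At each state $s$, every player $i$ chooses from a finite non-empty set $\Ac_i(s)$ of actions, and a transition table gives the next state. We write $|M|$ for the size of this explicit representation. \textbf{Paths} and \textbf{runs} are the finite and infinite sequences of states that follow the transitions.

As in~\cite{GKKSW23}, a \textbf{strategy} maps each path to an action available at its last state. Thus players observe states, but not each other's actions. A profile $\sigma$ of strategies determines a run $\rho(\sigma)$ from $s^0$. We allow unbounded memory; Proposition~\ref{prop:fin} shows that finite-state strategies give the same answers for the strong core.

A \textbf{coalition} is a non-empty set $C\subseteq\Ag$, and $-C=\Ag\setminus C$. We treat a joint strategy as a single strategy that outputs joint actions. The empty set of players has exactly one joint action.

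\subsection{Logics and Automata}
We use LTL and \atl\ with their standard semantics~\cite{AHK02}, and rely on the following results.
\begin{itemize}
\item[(F1)] An LTL formula of length $l$ has a nondeterministic B\"uchi automaton with $2^{O(l)}$ states~\cite{VW94}. A B\"uchi automaton with $N$ states has an equivalent deterministic parity automaton with $2^{O(N\log N)}$ states and $O(N)$ priorities~\cite{Pit07}. Both constructions take time polynomial in these bounds and in the size of the alphabet.
\item[(F2)] Turn-based parity games are positionally determined~\cite{EJ91}. With $N$ vertices and $d$ priorities, they can be solved in time $N^{O(1)}2^{O(d\log d)}$~\cite{CJKLS17}.
\item[(F3)] Two-player turn-based games with an LTL objective are determined, and deciding the winner is \twoexp-complete~\cite{PR89,AL04}. For the fixed objective ``eventually reach a marked state'' it is \textsc{P}-complete~\cite{Imm81}.
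\end{itemize}

\subsection{LTL Games and the Strong Core}
In an \textbf{LTL game}, each player $i$ has an LTL goal $\gamma_i$. Let $\Win(\sigma)=\{i:\rho(\sigma)\models\gamma_i\}$ be the set of winners under $\sigma$. Following~\cite[Section~3.4]{GKKSW23}, a strategy $\tau_C$ of a coalition $C$ is a \textbf{strong beneficial deviation} from $\sigma$ if:
\begin{itemize}
\item[(D1)] $C\cap\Win(\sigma)=\emptyset$;
\item[(D2)] $C\subseteq\Win(\tau_C,\sigma_{-C})$; and
\item[(D3)] for every $\tau_{-C}$, if $\Win(\sigma)\subseteq\Win(\tau_C,\tau_{-C})$, then $C\subseteq\Win(\tau_C,\tau_{-C})$.
\end{itemize}
The \textbf{strong core} is the set of profiles that have no such deviation.

\section{Rational Verification with Credible Threats}\label{sec:kcore}

\subsection{Defining the $k$-Core}\label{sec:def}
Fix LTL formulae $\theta_1,\dots,\theta_m$. The \textbf{type} of a run is the set of indices $j$ such that it satisfies $\theta_j$. A \textbf{rule} assigns to each type $t$ and coalition $C$ two disjoint sets of types, $A_{t,C}$ and $B_{t,C}$. When the status quo has type $t$, the first set contains the outcomes with which $C$ can object, and the second those with which $-C$ can answer. From now on, a \textbf{game} $G$ consists of a structure $M$, the formulae, and a rule given by Boolean circuits.

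If each player $i$ has a preference preorder $\succeq_i$ on types, the \textbf{credible rule} is
\[
A_{t,C}=\{u: u\succ_i t\text{ for all }i\in C\},\qquad
B_{t,C}=\{u\notin A_{t,C}: u\succeq_i t\text{ for all }i\notin C\}.
\]
An LTL game is the case in which $\theta_i=\gamma_i$, and $u\succeq_i t$ means that $i\in t$ implies $i\in u$. For LTL games we always use the credible rule.

The \textbf{dispute} $(t,C)$ is held between the two \emph{teams} $C$ and $D=-C$. A strategy of $C$ \textbf{attacks} a strategy of $D$ if the type of their run is in $A_{t,C}$. A strategy of $D$ attacks a strategy of $C$ if that type is in $B_{t,C}$. We write $X$ for either team and $\oX$ for the other one.

For a set $R$ of strategies of $\oX$, let $F(R)$ be the set of strategies of $X$ that no member of $R$ attacks. The operator $F$ reverses inclusions. Put
\[
J^X_{-1}=\emptyset,\qquad J^X_v=F(J^{\oX}_{v-1})\quad(v=0,1,2,\dots).
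\]
Thus $J_0^X$ contains all strategies, $J_1^X$ those that cannot be attacked, $J^X_2$ those whose attackers can all be attacked in turn, and so on. Let $J^C_\infty$ be the least fixed point of the monotone operator $F\circ F$, and let $J^D_\infty=F(J^C_\infty)$. With the convention $\infty\pm1=\infty$, the equation $J^X_v=F(J^{\oX}_{v-1})$ also holds for $v=\infty$.

For $k\in\{1,2,\dots,\infty\}$, a profile $\sigma$ whose run has type $t$ belongs to the \textbf{$k$-core} if, for every coalition $C$, we have $\sigma_{-C}\in J^{D}_k$ in the dispute $(t,C)$.

\begin{proposition}\label{prop:cases}
The strong core of an LTL game is its $2$-core.
\end{proposition}
\begin{proof}
Let $t=\Win(\sigma)$. If (D1) fails, then $A_{t,C}=\emptyset$, so nothing attacks $\sigma_{-C}$. Otherwise $A_{t,C}=\{u:C\subseteq u\}$ and $B_{t,C}=\{u:t\subseteq u,\ C\not\subseteq u\}$. Then (D2) says that $\tau_C$ attacks $\sigma_{-C}$, and (D3) says that $\tau_C\in J^C_1$.
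\end{proof}

Other familiar concepts also arise. The $1$-core is the set of strong Nash equilibria. If $B_{t,C}$ is taken to be the complement of $A_{t,C}$, then the $2$-core is the core of~\cite{GKKSW23} and the $3$-core is Aumann's $\beta$-core~\cite{Aum61}.

The sets $J_v$ are nested according to the following linear order on depths:
\[
-1\sqsubset1\sqsubset3\sqsubset5\sqsubset\cdots\sqsubset\infty\sqsubset\cdots\sqsubset4\sqsubset2\sqsubset0 .
\]
The map $v\mapsto v+1$ reverses this order. Below, $\max_\sqsubseteq$ refers to $\sqsubseteq$, while $\min$ and $\leq$ on depths are numerical.

\begin{lemma}\label{lem:chain}
If $v\sqsubseteq w$, then $J^X_v\subseteq J^X_w$.
\end{lemma}
\begin{proof}
We use induction on $\min(v,w)$. The cases $v=w$, $v=-1$ and $w=0$ are trivial. Otherwise $v,w\geq1$ and $w-1\sqsubseteq v-1$. Hence $J^{\oX}_{w-1}\subseteq J^{\oX}_{v-1}$, and we apply $F$.
\end{proof}

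So the $\infty$-core lies between the odd cores and the even cores. The next example shows that it cannot be replaced by a large even depth, even in a fixed game.

\begin{example}
In each round, two players choose to wait or to stop, and the game ends when someone stops. If only player~1 stops, player~1 alone wins. If both stop, player~2 alone wins. Otherwise nobody wins. Let $x_r$ and $y_r$ be the strategies of players 1 and 2 that stop in round $r\geq0$.

In the dispute with $t=\{1\}$ and $C=\{2\}$, the only attacker of $x_r$ is $y_r$, and the attackers of $y_r$ are $x_0,\dots,x_{r-1}$. By induction, $y_r\in J_{2r+1}\setminus J_{2r-1}$ and $x_r\in J_{2r}\setminus J_{2r+2}$. So the even cores are all different. Each of them contains a profile in which player~1 wins, but the $\infty$-core contains none.
\end{example}

\subsection{Decision Problems}
We study the following problem, in which a finite depth is written in binary.
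\begin{quote}
\underline{\ecore}:\\
\emph{Given}: Game $G$, depth $k\in\{1,2,\dots,\infty\}$, LTL formula $\varphi$.\\
\emph{Question}: Does $\rho(\sigma)\models\varphi$ hold for some $\sigma$ in the $k$-core of $G$?
\end{quote}
\acore\ asks the same question for every $\sigma$ in the $k$-core, and is the complement of \ecore\ for $\neg\varphi$. \nonempt\ is \ecore\ with $\varphi=\top$.

\begin{theorem}\label{thm:main}
Let $\ell=n+|\varphi|+\sum_j|\theta_j|$. Let $\kappa=k+1$ if $k$ is finite, and $\kappa=2|M|+1$ if $k=\infty$. Then \ecore, \acore\ and \nonempt\ can be decided in time
\[
\bigl(|G|\cdot\kappa^{2^n}\bigr)^{O(1)}\cdot2^{2^{O(\ell)}}.
\]
In particular, they are in \twoexp. Every positive instance of \ecore\ has a witness made of finite-state strategies with $|\St|\cdot\kappa^{2^n}\cdot2^{2^{O(\ell)}}$ states.
\end{theorem}

Together with Proposition~\ref{prop:cases} and the lower bounds of Section~\ref{sec:lower}, this gives the following.

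\begin{corollary}\label{cor:strong}
For the strong core of LTL games, the three problems can be decided in time $|M|^{O(1)}\cdot2^{2^{O(\ell)}}$. \ecore\ and \acore\ are \twoexp-complete for every $n\geq2$, and \nonempt\ is \twoexp-complete for every $n\geq4$. For fixed formulae the problems are in \textsc{P}, and for suitable fixed formulae they are \textsc{P}-complete.
\end{corollary}

\section{Characterising the $k$-Core}\label{sec:char}

\subsection{Disputes with Parity Objectives}\label{sec:disputes}
In this subsection we fix a finite arena, with set of positions $P$, on which two teams $C$ and $D$ move simultaneously. Let $\delta(p,a,b)$ be the successor of $p$ when one team plays $a$ and the other plays $b$. Let $\Post(p,a)$ be the set of successors that are possible when a team plays $a$. A \textbf{move} of $X$ is a triple $(p,a,q)$, where $a$ is an action of $X$ at $p$ and $q\in\Post(p,a)$. Let $K=\max_p(|\Ac_C(p)|+|\Ac_D(p)|)$.

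Each team $X$ has a parity objective $\Omega_X$ with at most $d$ priorities, and \emph{no run belongs to both objectives}. A strategy of $X$ attacks a strategy of $\oX$ if their run is in $\Omega_X$. For strategies that start at $p$, we define $J^X_v(p)$ as in Section~\ref{sec:def}. Lemma~\ref{lem:chain} still applies.

A \textbf{play} of a strategy is a run consistent with it. The values of a strategy on paths inconsistent with it never matter, and we disregard them. A strategy $\sigma$ from $p$ then amounts to a first action $\sigma(p)$ and a \textbf{continuation} $\sigma^q$ for each $q\in\Post(p,\sigma(p))$. The continuations can be chosen independently.

For a set $R$ of strategies of $\oX$ from $p$ and a move $(p,a,q)$ of $X$, put
\[
R[a,q]=\{\tau^q:\tau\in R,\ \delta(p,a,\tau(p))=q\}.
\]
Parity objectives ignore finite prefixes, so
\begin{equation}\label{eq:step}
\sigma\in F(R)\iff \sigma^q\in F(R[\sigma(p),q])\text{ for all }q\in\Post(p,\sigma(p)).
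\end{equation}
We say that $R$ \textbf{has factors} $E(b,q)$ if it consists of exactly those $\tau$ with $\tau^q\in E(\tau(p),q)$ for all $q\in\Post(p,\tau(p))$. In that case, a continuation of a member of $R$ can be replaced by any member of the corresponding factor. Therefore
\begin{equation}\label{eq:splice}
R[a,q]=\bigcup\{E(b,q): b\text{ is the first action of a member of }R,\ \delta(p,a,b)=q\}.
\end{equation}

We now define the depth that a dispute retains after a move. Let $S$ be a set of position--action pairs of $\oX$. The \textbf{options} of a move $(p,a,q)$ of $X$ are the actions $b$ with $(p,b)\in S$ and $\delta(p,a,b)=q$. For a function $h$ from the moves of $\oX$ to $\mathbb N\cup\{\infty\}$, put
\[
\Next(S,h)(p,a,q)=1+\max\nolimits_\sqsubseteq\bigl(\{-1\}\cup\{h(p,b,q): b\text{ is an option of }(p,a,q)\}\bigr).
\]
Let $S^X_v$ be the set of pairs $(p,a)$ such that some member of $J^X_v(p)$ begins with $a$. Define
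\begin{equation}\label{eq:rec}
f^X_0=0,\qquad f^X_v=\Next(S^{\oX}_{v-1},f^{\oX}_{v-1})\quad(v\geq1).
\end{equation}
For finite $v$, the values of $f_v$ lie in $\{0,\dots,v\}$. For $v=\infty$, \eqref{eq:rec} is a system of equations. By Lemma~\ref{lem:remote} it has a unique solution, whose finite values are less than $K$. We omit the team superscript when the arguments determine it.

For the strong core these functions are simple. We have $f_1=1$. The set $S^C_1$ contains the actions after which $C$ can still be sure to avoid $\Omega_D$. Finally, $f^D_2$ equals $2$ on the moves that such an action could have caused, and $0$ on all others.

\begin{lemma}\label{lem:factors}
For every $v\in\mathbb N\cup\{\infty\}$, the set $J^X_v(p)$ has factors $J^X_{f_v(p,a,q)}(q)$.
\end{lemma}
\begin{proof}
This is trivial for $v=0$. Let $v\geq1$ be finite, and suppose that the lemma holds for $v-1$. By \eqref{eq:splice}, the set $J^{\oX}_{v-1}(p)[a,q]$ is the union of the sets $J^{\oX}_{f_{v-1}(p,b,q)}(q)$ over the options $b$ of $(p,a,q)$. By Lemma~\ref{lem:chain} and \eqref{eq:rec}, this union is $J^{\oX}_{f_v(p,a,q)-1}(q)$. Now apply \eqref{eq:step}. The case $v=\infty$ is proved in Appendix~\ref{app:factors}.
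\end{proof}

Next we pass from single rounds to whole plays. Let $p_0p_1\cdots$ be a play of a strategy of $X$, with actions $a_0,a_1,\dots$. Its \textbf{counter from $v$} is the sequence
\[
c_0=v,\qquad c_{r+1}=f_{c_r}(p_r,a_r,p_{r+1}).
\]
The play is \textbf{$v$-bad} if it belongs to $\Omega_{\oX}$ and its counter never reaches $0$. We state the key lemma for an abstract family of sets, because the appendix applies it a second time.

\begin{lemma}\label{lem:bad}
Let $V$ be an initial segment of $\mathbb N$, possibly with $\infty$ added. For $v\in V$, let $T^X_v(p)$ be sets of strategies, and let $f^X_v$ be functions from moves to $V$. Let $T_0$ contain all strategies, and put $T_{-1}=\emptyset$. Suppose that:
\begin{itemize}
\item[(a)] $v\sqsubseteq w$ implies $T^X_v(p)\subseteq T^X_w(p)$;
\item[(b)] equation \eqref{eq:rec} holds, with $S_v$ given by the first actions of $T_v$;
\item[(c)] $T^X_v(p)$ has factors $T^X_{f_v(p,a,q)}(q)$.
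\end{itemize}
Then the following statements, each taken for all $v\in V$, $X$ and $p$, are equivalent:
\begin{itemize}
\item[(i)] $T^X_v(p)=F(T^{\oX}_{v-1}(p))$;
\item[(ii)] $T^X_v(p)$ is the set of strategies from $p$ that have no $v$-bad play.
\end{itemize}
\end{lemma}
\begin{proof}
We first prove an invariant.
\begin{quote}
$(*)$ Let $\sigma$ be a strategy of $X$ from $p$, and let $\tau\in T^{\oX}_{v-1}(p)$. Let $p_0p_1\cdots$ be their run, and let $c_r$ be the counter of $\sigma$ from $v$ along it. Then, for every $r$, the continuation of $\tau$ after $r$ rounds lies in $T_{c_r-1}(p_r)$. In particular, $c_r\neq0$.
\end{quote}
Suppose that this holds for $r$, and let $a_r$ and $b$ be the next actions of $\sigma$ and $\tau$. Then $(p_r,b)\in S_{c_r-1}$, so $b$ is an option of $(p_r,a_r,p_{r+1})$. By (b), $f_{c_r-1}(p_r,b,p_{r+1})\sqsubseteq c_{r+1}-1$. By (c) and (a), the next continuation of $\tau$ lies in $T_{c_{r+1}-1}(p_{r+1})$. This proves $(*)$.

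Now assume either (i) or (ii). We show that $\sigma$ is attacked by a member of $T_{v-1}(p)$ if and only if it has a $v$-bad play. The other statement then follows. The ``only if'' direction is immediate from $(*)$.

Conversely, let $\rho=p_0p_1\cdots$ be a $v$-bad play of $\sigma$, with actions $a_r$ and counter $c_r$. Since $c_r$ and $c_{r+1}$ are non-zero, the maximum in \eqref{eq:rec} is attained by an option $b_r$. That is,
\[
(p_r,b_r)\in S_{c_r-1},\qquad \delta(p_r,a_r,b_r)=p_{r+1},\qquad f_{c_r-1}(p_r,b_r,p_{r+1})=c_{r+1}-1.
\]
Let $\tau$ play the actions $b_r$ along $\rho$. If the run first leaves $\rho$ by going from $p_r$ to $q\neq p_{r+1}$, let $\tau$ continue with a member of $T_w(q)$, where $w=f_{c_r-1}(p_r,b_r,q)$. Such a member exists by (c), because $(p_r,b_r)\in S_{c_r-1}$.

The strategy $\tau$ attacks $\sigma$. Its counter from $v-1$ equals $c_r-1$ along $\rho$, and equals $w$ just after leaving $\rho$. Also, $\rho\notin\Omega_X$, since the objectives are disjoint. It remains to show that $\tau\in T_{v-1}(p)$, which is trivial if $v=1$. So let $v\geq2$.

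Under (ii), a $(v-1)$-bad play of $\tau$ would lie in $\Omega_X$, and so would leave $\rho$. Its suffix would be a $w$-bad play of a member of $T_w(q)$, which is impossible.

Under (i), suppose that some $\eta\in T_{v-2}(p)$ attacks $\tau$. Their run lies in $\Omega_X$, so it leaves $\rho$, say to $q$. There the continuation of $\tau$ lies in $T_w(q)$. By $(*)$, with the teams exchanged, the continuation of $\eta$ lies in $T_{w-1}(q)$. The latter continuation attacks the former, which contradicts (i).
\end{proof}

By Lemmas~\ref{lem:chain} and~\ref{lem:factors}, the sets $J_v$ satisfy (a)--(c). They satisfy (i) by definition. Hence:

\begin{corollary}\label{cor:bad}
A strategy from $p$ belongs to $J^X_v(p)$ if and only if it has no $v$-bad play.
\end{corollary}

\begin{lemma}\label{lem:compute}
On an arena of size $N$, the functions $f_0,\dots,f_k$, for finite $k$, can be computed in time $(kN)^{O(1)}2^{O(d\log d)}$. The function $f_\infty$ can be computed in time $N^{O(1)}2^{O(d\log d)}$.
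\end{lemma}
\begin{proof}
Suppose that $f_0,\dots,f_v$ are known. Consider the following \textbf{counter game} on $P\times\{0,\dots,v\}$. At $(p,c)$, team $X$ chooses an action $a$, its opponent chooses $q\in\Post(p,a)$, and play moves to $(q,f_c(p,a,q))$. Team $X$ wins if the counter reaches $0$ or the run is not in $\Omega_{\oX}$. This is a turn-based parity game with $O(d)$ priorities.

Once a strategy of $X$ is fixed, its past actions and the counter are determined by the path. So, by Corollary~\ref{cor:bad}, $X$ wins from $(q,c)$ exactly when $J^X_c(q)\neq\emptyset$. By Lemma~\ref{lem:factors}, $(p,a)\in S^X_v$ exactly when $X$ wins from $(q,f_v(p,a,q))$ for every $q\in\Post(p,a)$. Thus (F2) gives $S_v$, and \eqref{eq:rec} gives $f_{v+1}$. For $f_\infty$, see Appendix~\ref{app:compute}.
\end{proof}

\subsection{The Upper Bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to treat \ecore. We discard all propositions that occur in no formula. We then try each of the $2^m$ types $t$, and look for a witness whose run has type $t$.

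\emph{Step 1: solving the disputes.} Let $U$ be a set of types. The runs with type in $U$ are recognised by a union of at most $2^m$ B\"uchi automata, each for a conjunction of the $\theta_j$ or their negations. This union has $2^{O(\ell)}$ states. By (F1), it has an equivalent deterministic parity automaton with $2^{2^{O(\ell)}}$ states and $2^{O(\ell)}$ priorities.

Let $P$ be the reachable part of the product of $M$ with these automata, for all the sets $A_{t,C}$ and $B_{t,C}$. There are fewer than $2^{n+1}$ automata, so $P$ has size $|M|\cdot2^{2^{O(\ell)}}$. The automata are deterministic and read only the labels of states. Hence the paths of $M$ from $s^0$ correspond bijectively to the paths of $P$ from its initial position $p^0$, and so do the strategies.

On $P$, each dispute $(t,C)$ has two parity objectives. They are disjoint from every position, because every position is reachable. We compute the functions $f$ of each dispute by Lemma~\ref{lem:compute}. A counter that starts from $k$ takes at most $\kappa$ values; for $k=\infty$, this is because $K\leq2|M|$.

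\emph{Step 2: one game for all coalitions.} We define a turn-based game between Prover and Refuter. A vertex consists of a position $p$, a counter $c_C$ for each coalition $C$, and a bit $e$. Initially $p=p^0$, every $c_C$ equals $k$, and $e=1$. In each round, Prover chooses an action profile $a$ at $p$, and Refuter chooses any successor $q$ of $p$ in $P$. The position becomes $q$, and:
\begin{itemize}
\item $e$ becomes $0$ if $q$ is not the successor under $a$, and is otherwise unchanged;
\item $c_C$ becomes $f_{c_C}(p,a_{-C},q)$, taken in the dispute $(t,C)$, if $q\in\Post(p,a_{-C})$, and becomes $0$ otherwise.
\end{itemize}
Refuter wins if at least one of the following holds:
\begin{itemize}
\item[(R1)] $e$ is always $1$, and the run violates $\varphi$ or does not have type $t$;
\item[(R2)] for some $C$, the counter $c_C$ is never $0$ and the type of the run is in $A_{t,C}$.
\end{itemize}

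The counters and the bit are determined by the path and by Prover's own choices. So Prover's strategies correspond to strategy profiles $\sigma$. Against $\sigma$, the only run on which $e$ stays $1$ is $\rho(\sigma)$. The runs that satisfy (R2) for $C$ are exactly the $k$-bad plays of $\sigma_{-C}$ in the dispute $(t,C)$. By Corollary~\ref{cor:bad}, $\sigma$ is winning for Prover if and only if it lies in the $k$-core, and $\rho(\sigma)$ has type $t$ and satisfies $\varphi$.

\emph{Step 3: solving that game.} Label each vertex with its propositions, its bit, and the set of coalitions whose counters are non-zero. This alphabet has size $2^{2^{O(\ell)}}$. The plays won by Refuter are recognised by a union of $2^n$ B\"uchi automata, one for (R1) and one for each coalition. Each has $2^{O(\ell)}$ states. Neither $P$ nor the values of the counters enter these automata, and this is where an exponential is saved.

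By (F1), the union has an equivalent deterministic parity automaton with $2^{2^{O(\ell)}}$ states and $d=2^{O(\ell)}$ priorities. Its product with the game is a parity game of size $|M|^{O(1)}\kappa^{2^n}2^{2^{O(\ell)}}$. Since $2^{O(d\log d)}=2^{2^{O(\ell)}}$, (F2) gives the time bound.

Finally, if Prover wins, she has a positional winning strategy in this product. Each player can implement it by storing Prover's current vertex. The player can update that vertex from the observed state, because the strategy prescribes the action profile. This gives the bound on memory.
\end{proof}

In~\cite{GKKSW23}, strategies are represented by finite-state machines. This restriction does not change the answers.

\begin{proposition}\label{prop:fin}
Let $k$ be finite. The three problems have the same answers if all strategies in the definition of the $k$-core are required to be finite-state.
\end{proposition}
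\begin{proof}
Work on the product $P$. Suppose that a finite-state strategy $\sigma$ is attacked by a member of $J_{v-1}$, where $v$ is finite. Then $\sigma$ has a $v$-bad play. It has one that is a lasso in the finite graph of positions, machine states and counter values. Build $\tau$ along this lasso as in Lemma~\ref{lem:bad}. Choose the actions $b_r$ periodically, and use positional winning strategies of the counter game off the lasso. Then $\tau$ is a finite-state member of $J_{v-1}$ that attacks $\sigma$.

By induction on $v$, the restricted version of $J_v$ therefore consists of the finite-state members of $J_v$. Theorem~\ref{thm:main} supplies finite-state witnesses.
\end{proof}

\section{Lower Bounds}\label{sec:lower}
Both reductions start from a two-player turn-based game $H$ with an LTL objective $\psi$ for its first player. Extra players with one action and goal $\top$ do not affect the arguments. So it is enough to treat the least number of players in each case.

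\begin{theorem}
For LTL games with any fixed number $n\geq2$ of players, and for every fixed $k\in\{1,2,\dots,\infty\}$, \ecore\ and \acore\ are \twoexp-hard. They are \textsc{P}-hard for suitable fixed formulae.
\end{theorem}
\begin{proof}
Play on $H$ with $\gamma_1=\varphi=\psi$ and $\gamma_2=\neg\psi$. For a profile that satisfies $\psi$, only the dispute with $C=\{2\}$ matters. If player~1 has a winning strategy in $H$, it lies in $J^D_1\subseteq J^D_k$, so \ecore\ holds. Otherwise, player~2 has a winning strategy. It lies in $J^C_1\subseteq J^C_{k-1}$ and attacks every strategy of player~1, so \ecore\ fails. Now apply (F3).
\end{proof}

For non-emptiness, we take the four-player game with an empty strong core from~\cite[Section~3.4]{GKKSW23}, and replace one of its sinks with $H$. The first four deviations in the table below are taken from that paper.

\begin{theorem}
For LTL games with any fixed number $n\geq4$ of players, \nonempt\ of the strong core is \twoexp-hard. It is \textsc{P}-hard for suitable fixed goals.
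\end{theorem}
\begin{proof}
In the first round, each of four players chooses a bit. The action profile $1000$ leads to $H$, where player~1 moves for the first player and player~4 for the second. Every other action profile leads to a sink. The first two columns of the table give the winners.
\begin{center}
\small
\begin{tabular}{llll}
\toprule
Winners & Outcomes & Deviation & Resulting outcomes\\
\midrule
$\{1,2\}$ & 0000, 0001, 0100, 1100, & 3 plays 1 & 0010, 0011, 0110, 1110,\\
 & 1000 with $\psi$ & & 1010\\
$\{1,3\}$ & 0010, 0011, 0110 & 2 and 4 play 1 & 0111\\
$\{1,4\}$ & 0101, 1101, 1111 & 2 plays 0 & 0001, 1001, 1011\\
$\{2,3\}$ & 1001, 1010, 1011, 1110 & 1 plays 0 & 0001, 0010, 0011, 0110\\
$\{2,4\}$ & 0111, 1000 with $\neg\psi$ & 1 plays 1, then $\eta$ & 1111, 1000 with $\psi$\\
\bottomrule
\end{tabular}
\end{center}
To express these winners, label each sink with a fresh proposition $\win_i$ for each of its winners $i$. Label the states of $H$ with a fresh proposition $\mathit{in}$. The goals are
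\begin{align*}
\gamma_1&=\ltlX(\win_1\vee(\mathit{in}\wedge\psi)), & \gamma_2&=\ltlX(\win_2\vee\mathit{in}),\\
\gamma_3&=\ltlX\win_3, & \gamma_4&=\ltlX(\win_4\vee(\mathit{in}\wedge\neg\psi)).
\end{align*}
Every run has exactly two winners. So, given (D1), condition (D3) says that no run consistent with the deviation has the original set of winners. We claim that the strong core is empty if and only if the first player wins $H$.

Suppose that $\eta$ is a winning strategy in $H$. In each row of the table, the deviators are losers. They are winners in all the resulting outcomes, which are those obtained when the other players keep their strategies. Moreover, the deviation is inconsistent with every outcome in the second column of its row. Hence every profile has a strong beneficial deviation.

Suppose instead that the first player has no winning strategy in $H$. Consider a profile that starts with $0111$, whose losers are 1 and 3. While players 2 and 4 both play $1$, player~3 cannot win. So only the coalition $\{1\}$ can satisfy (D1) and (D2), and it must play $1$. The others can answer with $000$, after which player~4 defeats the strategy of player~1 in $H$. The winners are again $\{2,4\}$, so (D3) fails. This profile is therefore in the strong core.

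The theorem follows from (F3), as both classes are closed under complement.
\end{proof}

\section{Bisimilarity and \atl}\label{sec:bisim}
Consider two structures with the same players and actions. A \textbf{bisimulation} between them relates only states with equal labels, and each action profile must take related states to related states. The structures are bisimilar if some bisimulation relates their initial states.

In this section, $\gamma_i=\ltlF\win_i$ for $i=1,2$, and $\varphi=\ltlF\ok$. We use four sinks: $z$ has no label, $w_1$ is labelled $\win_1$, $w_2$ is labelled $\win_2$, and $o$ is labelled with both $\win_1$ and $\ok$. All other states have no label. Transitions are shown as matrices, with player~1 choosing the row and player~2 the column. Both results extend to more than two players by adding players with one action and goal $\top$.

\begin{theorem}
There are bisimilar two-player structures on which \ecore\ for the strong core has different answers.
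\end{theorem}
\begin{proof}
Both players have actions $a$ and $b$, in that order. The structure $M$ has initial state $s$ and transitions
\[
s:\begin{pmatrix}u&u'\\ w_1&z\end{pmatrix},\qquad\qquad
u\text{ and }u':\begin{pmatrix}o&w_2\\ z&z\end{pmatrix}.
\]
Let $M'$ be obtained by merging $u'$ into $u$. The two structures are bisimilar.

In $M$, let player~1 play $a$ at $s$ and at $u$, and $b$ at $u'$. Let player~2 always play $a$. The run reaches $o$, and player~2 is the only loser. A deviation that starts with $b$ leads through $u'$ to $z$, and violates (D2). A deviation that starts with $a$ can be answered by $b$, which leads to $w_1$, and so violates (D3). Hence this profile is in the strong core.

In $M'$, a profile that reaches $o$ has player~1 playing $a$ at $s$ and then at $u$. Against it, player~2 wins by always playing $b$. Player~1 cannot win against that strategy, so (D3) holds too. Hence no profile in the strong core satisfies $\varphi$.
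\end{proof}

Since \atl\ is invariant under bisimilarity, it cannot define \ecore\ for the strong core. However, the example depends on players being unable to observe actions. The following direct proof uses one-round games, so it applies whether or not actions are observed.

\begin{theorem}
There are two-player structures that satisfy the same \atl\ formulae, in which only the first round involves a choice, and on which \ecore\ for the strong core has different answers.
\end{theorem}
\begin{proof}
Let the transitions from the initial state be
\[
M_1:\begin{pmatrix}o&z&z\\ z&w_2&z\\ z&z&z\end{pmatrix},\qquad\qquad
M_2:\begin{pmatrix}o&w_2&z\\ z&z&z\\ z&z&z\end{pmatrix}.
\]
In both structures, only the top left entry satisfies $\varphi$. In $M_1$ it is in the strong core, since player~2 cannot win in the first row. In $M_2$, the second column is a strong beneficial deviation from it.

The two structures have the same three runs, one for each of $o$, $w_2$ and $z$. Let $U$ be a set of these runs. In either structure, a single player can enforce $U$ exactly when $U$ contains the run to $z$. The two players together can enforce $U$ exactly when it is non-empty. The empty set of players can enforce $U$ exactly when it contains all three runs. By induction on formulae, every state and every run satisfies the same \atl\ formulae in both structures.
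\end{proof}

\section{Discussion and Related Work}\label{sec:disc}

\subsection{Objections and counter-objections}
The strong core and its decision problems are due to Gutierrez et al.~\cite{GKW19,GKKSW23}. The demand that a counter-objection be tested in the same way as an objection comes from the consistent bargaining set of Dutta, Ray, Sengupta and Vohra~\cite{DRSV89}. Our $k$-core differs in that the dispute always alternates between one coalition and its complement. The least fixed point of $F\circ F$ corresponds to Dung's grounded semantics for argumentation~\cite{Dun95}, with strategies as the arguments. Recurrence~\eqref{eq:rec} has the form of the remoteness function of combinatorial game theory~\cite{Smi66}.

\subsection{Verification of games on graphs}
Describing a class of strategies through winning regions and the moves that preserve them is an idea from the study of admissibility~\cite{Ber07}. Brenguier, Raskin and Sassolas~\cite{BRS14} used it to avoid a non-elementary procedure for iterated admissibility in turn-based games. Our Prover--Refuter game adapts the suspect game of Bouyer, Brenguier, Markey and Ummels~\cite{BBMU15}, with a counter for each coalition in place of a set of suspects. The new ingredient is the decomposition of Section~\ref{sec:disputes}, which handles concurrent moves with unobserved actions at every depth.

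Kupferman and Shenwald~\cite{KS24} give tight bounds, in each parameter, for LTL rational synthesis, a different problem that also involves quantifier alternation. Gardy, Bouyer and Markey~\cite{GBM17} obtain \twoexp\ for a fragment of Strategy Logic, but under a non-standard semantics for the quantifiers. The device of merging bisimilar states to deprive a punishing player of information comes from~\cite{GHPW19}, where it is applied to Nash equilibria. Later work on the core has treated mean-payoff preferences~\cite{GLNSW24,Naj26}, which we do not consider here.

Theorem~\ref{thm:main} also covers strategies that observe actions, since the last action profile can be stored in the state at polynomial cost. Membership in \twoexp\ likewise extends to structures that are exponentially larger than their descriptions. For $k=\infty$, our algorithm is polynomial in $|M|$ for fixed formulae and a fixed number $n$ of players, but the degree depends on $n$. We do not know whether this dependence can be removed.

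\appendix
\section{Proofs for Infinite Depth}
We keep the notation of Section~\ref{sec:disputes}. Let $S=(S^C,S^D)$ range over pairs of sets of position--action pairs, one set for each team. Write $S\leq S'$ if $S^C\subseteq S'^C$ and $S^D\supseteq S'^D$. For a pair $g=(g^C,g^D)$ of functions on moves, $\Next(S,g)$ denotes the pair whose $X$-component is $\Next(S^{\oX},g^{\oX})$.

\subsection{Solving the recurrence}
\begin{lemma}\label{lem:remote}
For every $S$, the equation $g=\Next(S,g)$ has a unique solution $g_S$ with values in $\mathbb N\cup\{\infty\}$. Its finite values are less than $K$, and it can be computed in polynomial time. If $S\leq S'$, then $g^C_S\sqsubseteq g^C_{S'}$ and $g^D_S\sqsupseteq g^D_{S'}$ pointwise.
\end{lemma}
\begin{proof}
For finite $j\geq0$, the depths that are numerically at least $j$ form a $\sqsubseteq$-interval. So $x\mapsto\min(j,x)$ is $\sqsubseteq$-monotone, and therefore
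\begin{equation}\label{eq:trunc}
\min(j+1,\Next(S,h))=\Next(S,\min(j,h)).
\end{equation}
Put $g_0=0$ and $g_{j+1}=\Next(S,g_j)$. By \eqref{eq:trunc} and induction, every solution $g$ satisfies $\min(j,g)=g_j$ for all $j$. This proves uniqueness. The same induction gives $\min(j,g_{j+1})=g_j$. So the $g_j$ have a pointwise limit $g$ with $\min(j,g)=g_j$, and $g$ is a solution by \eqref{eq:trunc}.

If a move from $p$ to $q$ has finite value $r\geq1$, then some move of the other team from $p$ to $q$ has value $r-1$. Thus the values $0,\dots,r$ require $r+1$ different actions of the two teams at $p$, and $r<K$. Hence $g$ is obtained from $g_K$ by replacing the value $K$ with $\infty$.

The inequalities for $S\leq S'$ hold for every $g_j$, by induction, since adding $1$ reverses $\sqsubseteq$. They pass from $g_K$ to $g$, because $K$ and $\infty$ compare in the same way with each of $0,\dots,K-1$.
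\end{proof}

In particular, $f_\infty=g_{S_\infty}$, where $S_\infty=(S^C_\infty,S^D_\infty)$.

\subsection{Proof of Lemma~\ref{lem:factors} for $v=\infty$}\label{app:factors}
Fix $p$, and take options with respect to $S_\infty$. By \eqref{eq:step}, the set $J^X_\infty(p)$ has factors
\[
E^X(a,q)=F\bigl(J^{\oX}_\infty(p)[a,q]\bigr).
\]
Applying \eqref{eq:splice} to $J^{\oX}_\infty(p)$ gives
\begin{equation}\label{eq:E}
E^X(a,q)=F\Bigl(\bigcup\{E^{\oX}(b,q): b\text{ is an option of }(p,a,q)\}\Bigr).
\end{equation}
We first compare these factors with the claimed ones. Fix $q$, and write $g(a)=f_\infty(p,a,q)$.

\emph{Finite values.} By induction on $j$, using \eqref{eq:E}, \eqref{eq:trunc} and Lemma~\ref{lem:chain}, the set $E^X(a,q)$ is contained in $J^X_{\min(j,g(a))}(q)$ for even $j$, and contains it for odd $j$. Taking $j$ large, we get $E^X(a,q)=J^X_{g(a)}(q)$ whenever $g(a)$ is finite.

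\emph{Infinite values.} If $g(a)=\infty$, then some option of $(p,a,q)$ has value $\infty$, and every option has an odd or infinite value. Let
\[
Z=J^C_\infty(q)\cap\bigcap\{E^C(b,q): (p,b,q)\text{ is a move of }C,\ g(b)=\infty\}.
\]
For a move of $D$ with $g(a)=\infty$, the union in \eqref{eq:E} contains $Z$, so $E^D(a,q)\subseteq F(Z)$. For a move of $D$ with $g(a)$ odd, we have $E^D(a,q)=J^D_{g(a)}(q)\subseteq J^D_\infty(q)\subseteq F(Z)$.

Hence \eqref{eq:E} gives $E^C(b,q)\supseteq F(F(Z))$ whenever $g(b)=\infty$. Also, $J^C_\infty(q)=F(F(J^C_\infty(q)))\supseteq F(F(Z))$. So $F(F(Z))\subseteq Z$, and the Knaster--Tarski theorem gives $Z=J^C_\infty(q)$. Thus, on moves of infinite value,
\[
E^C(b,q)\supseteq J^C_\infty(q)\qquad\text{and}\qquad E^D(a,q)\subseteq F(Z)=J^D_\infty(q).
\]

\emph{Conclusion.} Let $R^X$ be the set of strategies from $p$ with factors $J^X_{f_\infty(p,a,q)}(q)$. We have shown that $R^C\subseteq J^C_\infty(p)$ and $R^D\supseteq J^D_\infty(p)$. So the first actions of $R^C$ are among those recorded in $S^C_\infty$, and the first actions of $R^D$ include those recorded in $S^D_\infty$. By \eqref{eq:splice}, \eqref{eq:rec} and Lemma~\ref{lem:chain},
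\[
R^C[a,q]\subseteq J^C_{f_\infty(p,a,q)-1}(q),\qquad R^D[b,q]\supseteq J^D_{f_\infty(p,b,q)-1}(q).
\]
By \eqref{eq:step}, it follows that $R^D\subseteq F(R^C)$ and $F(R^D)\subseteq R^C$. Hence $F(F(R^C))\subseteq R^C$, which forces $R^C=J^C_\infty(p)$. Then $R^D\subseteq F(R^C)=J^D_\infty(p)$, so $R^D=J^D_\infty(p)$. \qed

\subsection{Proof of Lemma~\ref{lem:compute} for $f_\infty$}\label{app:compute}
By Lemma~\ref{lem:remote}, it suffices to compute $S_\infty$. First compute $S_j$ and $f_j$ for all $j\leq K$, and let $V=\{0,\dots,K,\infty\}$. Call a pair $S$ \textbf{bracketed} if
\[
S^X_i\subseteq S^X\subseteq S^X_j\qquad\text{for both teams, all odd }i\leq K\text{ and all even }j\leq K.
\]
By Lemma~\ref{lem:chain}, $S_\infty$ is bracketed. The bracketed pairs form a lattice under $\leq$, of height at most $|P|K$.

Given a bracketed $S$, define counters using the true functions $f_0,\dots,f_K$, and using $g_S$ in place of $f_\infty$. For $v\in V$, let $T^X_{S,v}(p)$ be the set of strategies with no $v$-bad play for these counters. For finite $v$, this set is $J^X_v(p)$, by Corollary~\ref{cor:bad}. Let $\Phi(S)$ be the pair given by the first actions of the sets $T^X_{S,\infty}(p)$. It is computed by solving the two counter games on $P\times V$.

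\emph{The map $\Phi$ is a monotone map on bracketed pairs.} In this paragraph and the next, read $S_\infty$ as $S$ and $f_\infty$ as $g_S$. We claim that $v\sqsubseteq w$ implies $f_v\sqsubseteq f_w$ pointwise, for $v,w\in V$. This is trivial if $v=w$ or $w=0$. Otherwise $v,w\geq1$ and $w-1\sqsubseteq v-1$. Then $S^X_{w-1}\subseteq S^X_{v-1}$ for both teams, by bracketing and Lemma~\ref{lem:chain}. Also $f_{w-1}\sqsubseteq f_{v-1}$, by induction on $\min(v,w)$. Equation \eqref{eq:rec} now gives the claim.

Consequently, two counters that start from $v\sqsubseteq w$ stay in that order along any play. If the first reaches the top element $0$, so does the second. Hence
\begin{equation}\label{eq:Tchain}
v\sqsubseteq w\quad\text{implies}\quad T^X_{S,v}(p)\subseteq T^X_{S,w}(p),
\end{equation}
and so $\Phi(S)$ is bracketed. Now let $S\leq S'$. By the claim and Lemma~\ref{lem:remote}, along any play the counter of $C$ for $S$ stays $\sqsubseteq$ its counter for $S'$. The reverse holds for $D$. Therefore
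\begin{equation}\label{eq:Tmono}
T^C_{S,\infty}(p)\subseteq T^C_{S',\infty}(p),\qquad T^D_{S,\infty}(p)\supseteq T^D_{S',\infty}(p),
\end{equation}
and $\Phi(S)\leq\Phi(S')$.

\emph{The least fixed point of $\Phi$ is $S_\infty$.} Iterating $\Phi$ from the least bracketed pair reaches the least fixed point $S^*$ in at most $|P|K$ steps. By Corollary~\ref{cor:bad}, the true pair $S_\infty$ satisfies $T^X_{S_\infty,\infty}(p)=J^X_\infty(p)$, so it is a fixed point. Hence $S^*\leq S_\infty$, and \eqref{eq:Tmono} gives $T^C_{S^*,\infty}(p)\subseteq J^C_\infty(p)$.

Next, apply Lemma~\ref{lem:bad} to the family $T_{S^*,v}$. Hypothesis (a) is \eqref{eq:Tchain}. Hypothesis (b) holds because $\Phi(S^*)=S^*$. Hypothesis (c) and statement (ii) follow from the definition by bad plays. So (i) holds, and $T^C_{S^*,\infty}(p)$ is a fixed point of $F\circ F$. It is contained in the least fixed point $J^C_\infty(p)$, and therefore equals it. By (i) again, $T^D_{S^*,\infty}(p)=J^D_\infty(p)$. Thus $S^*=\Phi(S^*)=S_\infty$.

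In total we solve polynomially many parity games, each of polynomial size and with $O(d)$ priorities. The time bound follows from (F2). \qed

\end{document}
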